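\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,a4}

\title[Bounded Immediate Basins of Newton's Method]
{Bounded Immediate Basins of Newton's Method in Several Complex Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\remark}{\noindent{\sc Remark. }}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

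\begin{document}

\begin{abstract}
We study Newton's method for $n$ holomorphic equations in $n$ complex
variables. For $n=1$, all immediate basins of roots are known to be
unbounded. We prove that this fails for every $n\ge2$, and that it fails
stably: in every large degree there is an open set of polynomial systems,
with simple roots only, for which a definite proportion of the roots have
bounded immediate basins. We also show that a generic entire map of $\C^n$
has infinitely many such roots.
\end{abstract}

\maketitle

\section{Introduction}

Newton's method converges quickly once it is close to a simple root; the
difficulty is to know where to start. In one complex variable there is a
good answer: one may start far away, because the immediate basin of every
root reaches out to $\infty$.

This was proved for polynomials by Przytycki~\cite{Pr}, and for all entire
functions by Mayer and Schleicher~\cite{MS}. Both papers also show that
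immediate basins are simply connected; Shishikura~\cite{Sh} and Bara\'nski,
Fagella, Jarque and Karpi\'nska~\cite{BFJK} extended this to all Fatou
components. The channels to $\infty$ are the basis of the universal set of
starting points found by Hubbard, Schleicher and Sutherland~\cite{HSS}, and
of the complexity bounds in~\cite{Sch}. Their existence comes from a fixed
point argument: a bounded immediate basin would have a fixed point on its
boundary, while a Newton map has no finite fixed points besides the roots.

Much less is known for systems of equations. Their Newton maps still have no
finite fixed points besides the roots. Hubbard and Papadopol~\cite{HP}
studied two quadratic equations in $\C^2$. In that case the line through two
roots is invariant, so each immediate basin contains a half-plane and is
again unbounded. Roeder~\cite{Ro} showed that, after suitable blow-ups, such
basins may have infinitely generated first homology. Bounded immediate
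basins have been seen numerically for Newton's method in the real
plane~\cite{DL}, and they occur for Halley's method~\cite{CGJ,LPP}, which has
additional fixed points. To our knowledge, it has remained open whether the
immediate basins of Newton's method for complex systems are always unbounded.

In this paper we show that the theorems of Przytycki and of Mayer and
Schleicher are special to dimension one: \emph{for every $n\ge2$ and every
sufficiently large $d$, there is a nonempty open set of polynomial maps
$\C^n\to\C^n$ of degree $d$ which have $d^n$ simple roots, at least $c_nd^n$
of them with bounded immediate basins}; here $c_n>0$ depends only on $n$
(Theorem~\ref{ThmMain}). So the geometric fact behind~\cite{HSS} cannot be
recovered for systems by a genericity assumption, or by discarding a
vanishing fraction of the roots. For entire maps the phenomenon is even
typical: \emph{a generic entire map of $\C^n$ has infinitely many simple
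roots with bounded immediate basins} (Theorem~\ref{ThmGeneric}).

We start from a bounded basin with finitely many repelling fixed points on
its boundary (Section~\ref{SecFunnels}). Each of these absorbs a tube of
backward orbits. We replace it by a ``trap'' which absorbs the same tube but
has no fixed point (Section~\ref{SecTrap}). In the trap, backward orbits
travel around a closed track. On the way the tube is cut lengthwise, and the
second complex dimension is used to lay its two halves on top of each other,
much as in an interval translation map~\cite{BK}. The tube comes back
narrower, which makes the trap stable under perturbation.

Our degrees are very large, and it would be interesting to know the least
possible one. We also do not know whether the entire basin of a simple root
can be bounded.

\section{Immediate Basins}

Let $F$ be a holomorphic map from an open subset of $\C^n$ to $\C^n$. Its
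Newton map is $N_F=\id-(DF)^{-1}F$; we regard it as defined wherever it
extends holomorphically. A root $z_*$ is \emph{simple} if $DF(z_*)$ is
invertible; it is then a superattracting fixed point of $N_F$.

\begin{Definition}[Immediate basin]
The \emph{basin} of a simple root $z_*$ is the open set of points whose
iterates under $N_F$ are all defined and tend to $z_*$. The \emph{immediate
basin} is its component which contains $z_*$.
\end{Definition}

\subsection{Confining Sets}

In order to treat poles and points of indeterminacy along with all other
points, we call $(z,z+\Delta)$ a \emph{Newton step} of $F$ if
\[
F(z)+DF(z)\Delta=0 .
\]
A \emph{Newton orbit} is an infinite sequence in which consecutive terms
form Newton steps. The following notion is a one-sided version of Conley's
isolating neighborhoods~\cite{Co}.

\begin{Definition}[Confining set]
A compact set $Q$ in the domain of $F$ is \emph{confining} if every Newton
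orbit contained in $Q$ starts in $\Int Q$.
\end{Definition}

\begin{Lemma}[Confined basins]\label{LemConfine}
Let $Q$ be confining for $F$ and let $z_*\in Q$ be a simple root. Then $Q$
contains the immediate basin of $z_*$. For every map sufficiently close to
$F$ on a neighborhood of $Q$, the set $Q$ is confining and contains a simple
root.
\end{Lemma}

\begin{proof}
The constant orbit shows that $z_*\in\Int Q$. The points of the basin whose
orbits lie in $Q$ form a relatively closed subset of the basin. This subset
is also open, because such an orbit lies in $\Int Q$ and tends to $z_*$. So
it contains the immediate basin.

Suppose that $F_k\to F$ near $Q$ and that each $F_k$ has a Newton orbit in
$Q$ starting on $\partial Q$. A diagonal argument gives such an orbit for
$F$, which is impossible. Finally, simple roots persist under perturbation.
\end{proof}

\subsection{Transformation Rules}

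Newton steps are compatible with affine changes of the variable, and they do
not change if $F$ is multiplied by a constant invertible matrix. We need two
further rules.

\begin{Lemma}[Transformation rules]\label{LemRules}\hfill
\begin{enumerate}
\item Let $DG$ be invertible, put $V=\id-N_G$, and let $E$ be a scalar
function. Then $(z,z+\Delta)$ is a Newton step of $E\cdot(G\circ\Phi)$ if
and only if
\[
\bigl(E(z)+dE_z(\Delta)\bigr)V(\Phi(z))+E(z)D\Phi(z)\Delta=0 .
\]
\item Let $(u,s)\in\C\times\C^{n-1}$ be affine coordinates and put
$(t,y)=(1/u,s/u)$. On $\{u\ne0\}$, this change of variables takes the Newton
steps of $F$ to those of $F^\sharp(t,y):=tF(1/t,y/t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first rule is the chain rule. For the second, $(z,w)$ is a Newton step
when the affine map tangent to $F$ at $z$ vanishes at $w$, and the operation
$\sharp$ preserves tangency and takes affine maps to affine maps.
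\end{proof}

Until the proof of Theorem~\ref{ThmMain} we assume that $n\in\{2,3\}$.

\section{Funnels}\label{SecFunnels}

\subsection{A Motivating Example}

For the map $(z_1,z_2)\mapsto(z_2^2,z_1^2)$, the basin of the origin is the
unit bidisk. There are three fixed points on its boundary, all of them
repelling. It turns out that this is the Newton map of a function which is
holomorphic on the closed bidisk except at these three points. We use a small
perturbation for which the basin approaches them within cones.

Let $q=2^n-1$, let $c>0$ be small, and put
\[
g(\zeta)=\zeta^2\bigl(1+c(1-\zeta^q)\bigr),\qquad
N_0(z)=\bigl(g(z_2),\dots,g(z_n),g(z_1)\bigr).
\]
Let $\Sigma$ be the set of nonzero solutions of $z_k=z_{k+1}^2$, with indices
modulo $n$. It consists of $q$ fixed points of $N_0$, among them
$\one=(1,\dots,1)$, and their coordinates are $q$-th roots of unity.
Coordinatewise multiplication by any $p\in\Sigma$ commutes with $N_0$.

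\begin{Lemma}[$N_0$ is a Newton map]\label{LemF0}
For small $c$, there are an open set $\mathcal B\supset\{|z|^2\le n\}\sm\Sigma$
and a holomorphic map $F_0\colon\mathcal B\to\C^n$ with everywhere invertible
derivative such that $F_0(0)=0$ and $N_{F_0}=N_0$.
\end{Lemma}

\begin{proof}
Consider $\psi_c(z)=n-\Re\langle N_0(z),z\rangle$ on the sphere $|z|^2=n$.
With $z_k=r_ke^{i\theta_k}$ we have
\[
\psi_0=\Bigl(n-\sum r_kr_{k+1}^2\Bigr)
+\sum r_kr_{k+1}^2\bigl(1-\cos(2\theta_{k+1}-\theta_k)\bigr).
\]
By the Cauchy--Schwarz inequality, and since $n\in\{2,3\}$,
\[
\Bigl(\sum r_kr_{k+1}^2\Bigr)^2\le n\sum r_k^2r_{k+1}^2
\le n\Bigl(n-\tfrac12\sum(r_k^2-1)^2\Bigr).
\]
Hence $\psi_0\ge a\dist(z,\Sigma)^2$ for some $a>0$. Near $\one$,
\[
(\psi_c-\psi_0)/c=q\Re\sum(z_k-1)+O(|z-\one|^2)=O(|z-\one|^2),
\]
because $2\Re\sum(z_k-1)=-|z-\one|^2$ on the sphere. By symmetry, $\psi_c>0$
off $\Sigma$ if $c$ is small.

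For $z$ on the sphere, the holomorphic function
$\lambda\mapsto\langle N_0(\lambda z),z\rangle/\lambda$ vanishes at $0$ and
has real part at most $n$ for $|\lambda|=1$. By the maximum principle,
$\Re\langle N_0(z),z\rangle<|z|^2$ whenever $0<|z|^2\le n$ and
$z\notin\Sigma$. So all these points lie in the basin $\mathcal B$ of the
origin for the flow $\phi_\sigma$ of the vector field $N_0-\id$. As
$N_0(z)=O(|z|^2)$, the maps $e^\sigma\phi_\sigma$ converge locally uniformly
on $\mathcal B$ as $\sigma\to+\infty$. The limit $F_0$ satisfies
$DF_0(0)=\id$ and $F_0\circ\phi_\sigma=e^{-\sigma}F_0$. Thus $DF_0$ is
invertible everywhere and $DF_0\cdot(N_0-\id)=-F_0$.
\end{proof}

Fix such a $c$ with $\mu:=g'(1)=2-qc>1$, and put $\alpha=\mu/(\mu-1)>2$.
Write $z=(1-u)\one+s$ with $s\perp\one$, and put $t=1/u$ and $y=s/u$. By
symmetry we obtain coordinates $u_p,s_p,t_p,y_p$ at every $p\in\Sigma$; we
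omit the index when $p$ is fixed. A \emph{cone} at $p$ is a set
\[
C_p(\theta,b)=\{|\arg t|\le\theta,\ |y|\le b\}\qquad\text{with }\theta<\pi/2 .
\]
Close to $p$, that is, for large $|t|$, every cone lies in the ball
$|z|^2<n$. The line $s=0$ is invariant under $N_0$, and $DN_0(\one)$ is $\mu$
times a cyclic permutation. So in every cone, as $t\to\infty$,
\begin{equation}\label{EqN0}
N_0(t,y)=\bigl(t/\mu+O(1),\ Py+O(|y|/|t|)\bigr).
\end{equation}
Here $P$ is unitary, and its eigenvalues are the $n$-th roots of unity other
than $1$.

\begin{Lemma}[Cones]\label{LemCones}
For small $\eta>0$, the compact set $K$ of points whose $N_0$-orbits stay in
$\{\max|z_k|\le1+\eta\}$ does not depend on $\eta$ and lies in the closed
unit polydisk. There are $\theta_0<\pi/2$ and $b_0$ such that
$K\sm\{p\}\subset\Int C_p(\theta_0,b_0)$ for all $p\in\Sigma$.
\end{Lemma}

\begin{proof}
Since $\mu>1$, we have $|g(\zeta)|\ge g(|\zeta|)>|\zeta|$ for
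$1<|\zeta|\le1+\eta$. So $K=K_1^n$, where $K_1$ is the set of points whose
$g$-orbits stay in the closed unit disk. It meets the unit circle only in the
$q$-th roots of unity. In the coordinate $v=-\log\zeta$ near $1$, the map $g$
becomes
\[
\tilde g(v)=2v-\log(1+c-ce^{-qv})=\mu v+O(v^2),
\]
and $\Re\tilde g(v)\le\tilde g(\Re v)$. For points of $K_1$, one iteration
therefore increases $\Re v/|v|$ by a factor of at most $1+O(|v|)$. Each orbit
in $K_1\sm\{1\}$ near $1$ moves away geometrically to a fixed small annulus
around $1$, where $\Re v/|v|$ has a positive lower bound on $K_1$. It follows
that $\Re(1-\zeta)\ge a|1-\zeta|$ on $K_1$ for some $a>0$. Since
$u=\frac1n\sum(1-z_k)$, we get $|u|+|s|=O(\Re u)$ on $K$.
\end{proof}

\subsection{Slowing Down the Dynamics}

We now modify $F_0$ so that near $\Sigma$ its Newton map becomes
asymptotically a translation in $t$ and an expansion in $y$.

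For $p\in\Sigma$ choose a polynomial $h_p=1+O(|z-p|^4)$ which vanishes to
order at least $4$ along the lines $\C p'$ with $p'\in\Sigma\sm\{p\}$. For
instance, take $h_p=1-(1-l^4)^4$, where $l$ is a product of linear forms which
vanishes on these lines and has $l(p)=1$. For $0<\eps\le1$ let
\[
\Phi_p(u_p,s_p)=\bigl(u_p,\ s_p\exp(-3\eps h_pt_p)\bigr),
\]
let $\Phi$ be the composition of the $\Phi_p$ in some order, and put
\[
F_1=\exp\Bigl(\eps\sum_ph_pt_p\Bigr)\cdot F_0\circ\Phi,\qquad N_1=N_{F_1}.
\]
As $\eps\to0$, we have $F_1\to F_0$ locally uniformly on the part of
$\mathcal B$ where no $u_p$ vanishes. We write $\tau=\eps t$ and
$M(\tau)=(\alpha P-2\tau)/(\alpha+\tau)$.

\begin{Lemma}[The Newton map near $\Sigma$]\label{LemN1}
In every cone, for large $|t|$, the map $F_1$ is holomorphic with invertible
derivative, and $(\tau',y')=N_1(\tau,y)$ satisfies
\[
\frac{\tau'}{\tau}=1-\frac1{\alpha+\tau}
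+O\Bigl(\frac1{|t||\alpha+\tau|^2}\Bigr),\qquad
y'=M(\tau)y+O\Bigl(\frac{|y|}{|t|}\Bigr).
\]
All bounds are independent of $\eps$.
\end{Lemma}

\begin{proof}
In a cone at $p$ we have $h_pt_p=t+O(|t|^{-3})$ and
$h_{p'}t_{p'}=O(|y|^4|t|^{-4})$ for $p'\ne p$. Since $\Re t>0$, it follows
that
\[
\Phi(t,y)=\bigl(t+\eps\beta_1,\ e^{-3\eps t}(y+\eps\beta_2)\bigr),\qquad
F_1^\sharp=e^{\eps t+\eps\beta_0}F_0^\sharp\circ\Phi,
\]
where $\beta_0,\beta_1=O(|t|^{-2})$ and $\beta_2=O(|y||t|^{-2})$. In
particular, the values of $\Phi$ lie in a larger cone and thus in
$\mathcal B$. Cauchy's estimates in a larger cone give
$d\beta_i=O(|t|^{-2})$ and $\partial_t\beta_2=O(|y||t|^{-2})$.

Put $\vartheta=1+\eps\Delta t+\eps\,d\beta_0(\Delta)$. By
Lemma~\ref{LemRules} and \eqref{EqN0}, a Newton step is a solution of
\begin{align*}
\vartheta\bigl(t/\alpha+O(1)\bigr)+\Delta t+\eps\,d\beta_1(\Delta)&=0,\\
\vartheta\bigl(y-Py+O(|y|/|t|)\bigr)+\Delta y+\eps\,d\beta_2(\Delta)
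-3\eps\Delta t\,(y+\eps\beta_2)&=0 .
\end{align*}
Let $X=(\eps+\alpha/t)\Delta t$ and $\rho=|t|^{-1}|\alpha+\tau|^{-1}$. Note
that $\eps|\Delta t|\le|X|$ and $\eps|t|^{-2}=O(\rho)$. The first equation
reads $(1+O(\rho))X=-1+O(\rho|\Delta y|)$, and the second gives
$\Delta y=O(|y|(1+|X|))$. So the linear system is nonsingular and
$X=-1+O(\rho)$; this is the formula for $\tau'$. Now
$\vartheta=\alpha/(\alpha+\tau)+O(1/|t|)$, and the second equation gives the
formula for $y'$.
\end{proof}

Fix $\theta_1\in(\theta_0,\pi/2)$. The \emph{funnel} at $p$ is the set
\[
W_p=C_p(\theta_1,b_1)\cap\{|t|>1/r\},
\]
where $b_1$ and $r$ are provided by the next lemma. It shows that backward
orbits which enter the funnel stay in a tube of bounded width.

\begin{Lemma}[Orbits in a funnel]\label{LemFunnel}
There are $b_1>b_0$, $h_0\ge1$ and $a>0$ such that, for all small $r$ and all
$\eps\le r$, there is a $\delta_0>0$ with the following property. Let $(z_j)$
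be a sequence with $z_0\in W_p$. As long as it stays in $W_p$, suppose that
the distance $e_j$ between $z_{j+1}$ and $N_1(z_j)$, in the coordinates
$(\tau,y)$, is at most $\delta_0$. Then during this time
\begin{equation}\label{EqDecrease}
|\tau_{j+1}|\le|\tau_j|\bigl(1-a/(1+|\tau_j|)\bigr),
\end{equation}
so there is a first $k$ with $z_k\notin W_p$. If moreover
$\sum_{j<k}e_j\le\delta_0$ and $z_k\in C_p(\theta_0,b_0)$, then
$z_0\in\Int C_p(\theta_1,b_1)$ and $|\Im\tau_0|\le h_0$.
\end{Lemma}

\begin{proof}
For $|\arg\tau|\le\theta_1$ we have $|1-1/(\alpha+\tau)|\le1-2a/(1+|\tau|)$
with $a=a(\theta_1,\alpha)>0$. Since $|\tau|>\eps/r$ in the funnel,
Lemma~\ref{LemN1} gives \eqref{EqDecrease} if $r$ and $\delta_0$ are small.
Consequently $\sum_{j<k}\min(|\tau_j|,|\tau_j|^{-2})$ is bounded in terms of
$\theta_1$ and $\alpha$, and $\sum_{j<k}|t_j|^{-1}|\alpha+\tau_j|^{-1}=O(r)$.

The map $\tau\mapsto\tau(\tau+\alpha-1)/(\tau+\alpha)$ does not decrease
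$|\arg\tau|$. Hence $|\arg\tau_0|\le\theta_0+O(r)+O(\delta_0/\eps)<\theta_1$.
The same map multiplies $\Im\tau$ by $1-\alpha/|\alpha+\tau|^2\ge1/2$. The
product of these factors over the steps with $|\tau_j|>1$ is bounded below,
and the errors in these steps add up to $O(\eps)+\delta_0$. As
$|\tau_k|\le1$, this bounds $|\Im\tau_0|$.

Finally, $\|M(\tau)^{-1}\|$ is bounded for $\Re\tau\ge0$, it is $1+O(|\tau|)$
near $0$, and it tends to $1/2$ at $\infty$. We have
\[
|y_j|\le\|M(\tau_j)^{-1}\|\bigl(1+O(1/|t_j|)\bigr)(|y_{j+1}|+e_j).
\]
For small $r$, all products of consecutive factors in this inequality are at
most some $B=B(\theta_1,\alpha)\ge1$. So $|y_0|\le B(b_0+1)$, and we take
$b_1=B(b_0+1)+1$. The constants in Lemma~\ref{LemN1} depend on $b_1$, but
this affects only how small $r$ must be.
\end{proof}

\section{A Trap without Fixed Points}\label{SecTrap}

Deep in a funnel, $N_1$ is close to $(x,y)\mapsto(x-1,-2y)$, which is the
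Newton map of
\[
G_0(x,y)=(e^x,e^{-2x}y),\qquad (x,y)\in\C\times\C^{n-1}.
\]
Its backward orbits run off to the right. In this section we modify $G_0$ so
that they are caught in a bounded set. The notation is independent of
Section~\ref{SecFunnels}. For a set $Z$ and $R>0$ we write
\[
Z_R=Z\cap\{\Re x\ge-R\},\qquad
X_R=\{\Re x\le-R,\ |\Im x|+|y|\le|\Re x|/10\}.
\]

\begin{Proposition}[The trap]\label{PropTrap}
For every $h_0$ there are entire maps $E\colon\C^n\to\C$ and
$I\colon\C^n\to\C^{n-1}$ and a closed set $Z\subset\C^n$ with the following
properties, where $G=(E,EI)$.
\begin{enumerate}
\item[(a)] For every $\nu>0$, the maps $Ee^{-x}-1$ and $Ie^{3x}-y$ are
$O(e^{\nu\Re x})$ as $\Re x\to-\infty$ with $\Im x$ and $y$ bounded.
\item[(b)] Every $Z_R$ is compact, and $\Im x$ and $y$ are bounded on $Z$.
All points with $|\Im x|\le h_0$, $|y|\le1$ and sufficiently negative $\Re x$
lie in $\Int Z$.
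\item[(c)] For every large $R$ there is a $\delta>0$ such that every
admissible sequence starts in $\Int Z$.
\end{enumerate}
Here a sequence $(z_j)$ is \emph{admissible} if all its differences
$\Delta_j=z_{j+1}-z_j$ satisfy
\[
|G(z_j)+DG(z_j)\Delta_j|\le\delta(1+|\Delta_j|),
\]
and if it is either an infinite sequence in $Z_R$, or a nonempty finite
sequence in $Z_R$ followed by one last term $(x,y)\in X_R$. If this last term
has $\Re x\ge-R-2$, we require $|\Im x|\le h_0$ and $|y|\le1$.
\end{Proposition}

We prove this for $n=2$ and add the third variable at the end. Where $E\ne0$,
the Newton steps of $(E,EI)$ are the solutions of
\begin{equation}\label{EqEI}
dE(\Delta)/E=-1,\qquad dI(\Delta)=0 .
\end{equation}
Suppose that $(\xi,y)$ are affine coordinates, that $I=g(\xi)y+k(\xi)$ with
$g$ free of zeros, and that $\log E-\xi$ is an affine function of $I$. Then
the Newton map is
\begin{equation}\label{EqSkew}
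(\xi,y)\mapsto\bigl(\xi-1,\ m(\xi)y+k'(\xi)/g(\xi)\bigr),\qquad m=1+g'/g .
\end{equation}

\subsection{Auxiliary Functions}

Let $S(\xi)=\pi^{-1/2}\int_{-\infty}^\xi e^{-v^2}dv$ and $\omega=1000$. By a
strip we mean a set $|\Im\xi|\le\mathrm{const}$. We say that a function tends
\emph{rapidly} to another as $\Re\xi\to+\infty$ or $-\infty$ if the difference
is $O(e^{-a|\xi|^2})$ on every strip. Here and below, $a$ denotes various
positive constants.

\begin{Lemma}[Expansion]\label{LemExpand}
Fix $\lambda\in\C\sm\{0\}$. For large $l$ there is a zero-free entire function
$g=g_{l,\lambda}$ such that the following holds on every strip, uniformly in
$l$. The functions $g^{\pm1}$ and $m^{\pm1}$ are bounded, where $m=1+g'/g$. Up
to errors $O(\exp(-a\dist(\Re\xi,\{0,l\})^2))$,
\[
\begin{array}{lll}
m=1,&g=1&\text{for }\Re\xi<0,\\
m=1+i\omega&&\text{for }0<\Re\xi<l,\\
m=1,&g=\lambda+O(e^{-al^2})&\text{for }\Re\xi>l .
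\end{array}
\]
\end{Lemma}

\begin{proof}
Put $m=(1+i\omega)^{S(\xi)-S(\xi-l-\beta)}$ and
$g=\exp\int_{-\infty}^\xi(m-1)$, with $\beta\in\C$ bounded. Since $i\omega$ is
imaginary, $\log|g|$ is bounded on strips. The integral over the whole line
is $i\omega(l+\beta)+c_1+O(e^{-al^2})$ with a constant $c_1$. Choose $\beta$,
bounded independently of $l$, with $\exp(i\omega(l+\beta)+c_1)=\lambda$.
\end{proof}

The next lemma gives a map \eqref{EqSkew} with a meromorphic invariant graph.
Thanks to its poles, the parts of the graph over the upper and the lower
half-plane are displaced in opposite directions.

\begin{Lemma}[Displacement]\label{LemShift}
There are entire functions $g_*$ and $k_*$, constants $\gamma\ne0$ and
$k_\infty$, and a meromorphic function $Y$ with real poles, such that:
\begin{enumerate}
\item $g_*$ has no zeros, and $m_*=1+g_*'/g_*$ vanishes only at $0$;
\item $(g_*,k_*)$ tends rapidly to $(1,0)$ at $-\infty$ and to
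$(\gamma,k_\infty-\gamma\xi)$ at $+\infty$;
\item $Y(\xi-1)=m_*(\xi)Y(\xi)+k_*'(\xi)/g_*(\xi)$;
\item $Y\to0$ at $-\infty$ and $Y-\xi-15\cot\pi\xi\to0$ at $+\infty$,
uniformly when $|\Im\xi|$ is bounded away from $0$ and $\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let
\[
m_*(\xi)=\exp\int_{-\infty}^\xi e^{-v^2}\Bigl(\frac1v+i\sqrt\pi\Bigr)dv .
\]
The integrand has residue $1$ at $0$, and its integral from $-\infty$ to
$+\infty$ passing above $0$ vanishes. So $m_*$ is entire, has a simple zero at
$0$ and no other zeros, and tends rapidly to $1$ at both ends. Put
$g_*=\exp\int_{-\infty}^\xi(m_*-1)$ and $\gamma=g_*(+\infty)$.

With $f_0(\xi)=e^{-\xi^2}\sin(\pi\xi)/(\pi\xi)$, the series
\[
Y_0(\xi)=-\sum_{j\ge0}\frac{f_0(\xi-j)}{m_*(\xi)m_*(\xi-1)\cdots m_*(\xi-j)}
\]
solves $Y_0(\xi-1)=m_*Y_0+f_0$ and tends to $0$ at $-\infty$. Its poles are
the integers $j\ge0$. They are simple, with residues
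$-1/(m_*'(0)m_*(1)\cdots m_*(j))$, and these have a nonzero limit. On a strip
with the disks of radius $1/4$ around the integers removed, $Y_0$ is bounded,
so $Y_0(\xi-1)-Y_0(\xi)$ decays rapidly there. Thus $Y_0(\xi+j)$ converges
there as $j\to\infty$, and by the maximum principle
$(e^{2\pi i\xi}-1)Y_0(\xi+j)$ converges everywhere. The limit of $Y_0(\xi+j)$
is therefore $A\cot\pi\xi+p(\xi)$, with $A\ne0$ and $p$ entire of period $1$.

Put $Y=(15/A)(Y_0-Sp)+\xi S$. Then $f(\xi):=Y(\xi-1)-m_*(\xi)Y(\xi)$ is entire
and tends rapidly to $0$ at $-\infty$ and to $-1$ at $+\infty$. Take
$k_*=\int_{-\infty}^\xi fg_*$.
\end{proof}

\subsection{The Track and the Local Models}

We use four large constants $h$, $D$, $H$, $L$, chosen in this order after
$h_0$, with $h\ge100$ and $L$ an integer. Put $\ell=15L$ and
$b=\ell/2+k_\infty/\gamma$.

The \emph{track} $\Gamma\subset\R^2$ is the union of the boundary of the
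square $[0,\ell]^2$ and the \emph{feeder}
\[
\{y=\min(x-3L,0)-D,\ x\le4L\}.
\]
Backward orbits will arrive along the feeder and then run counterclockwise
around the square. We divide the track into pieces and assign a \emph{model}
$(E_i,I_i)$ to each piece. We use the abbreviations
\[
\tilde x=x-3L,\qquad \tilde y=y-\tilde x+D,\qquad \xi=x+y,\qquad
\zeta=x+iy-12L .
\]

\step{Piece $\Gamma_0$ (entrance).} This is the part $x\le2L$ of the feeder.
Put
\[
m_0(x)=\exp\bigl((\log2+i\pi)S(-x)\bigr),\qquad
g_0(x)=\exp\Bigl(-\int_x^{+\infty}(m_0-1)\Bigr),
\]
\[
E_0=e^x,\qquad I_0=g_0(x)\tilde y+c_0,\qquad\text{where }c_0=1/2-D-\ell/2 .
\]
The Newton map is $(x,\tilde y)\mapsto(x-1,m_0(x)\tilde y)$. At $-\infty$, the
function $g_0e^{3x}$ tends rapidly to a constant $c_2\ne0$.

\step{Piece $\Gamma_1$ (junction).} This consists of the part $L\le x\le4L$ of
the bottom side and the rest of the feeder. With
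$\kappa(x)=\int_{x-1}^xvS(-v)\,dv$, put
\[
E_1=e^x,\qquad I_1=y-\ell/2-S(\tilde x-2y-D)\,\kappa(\tilde x).
\]
Note that $\kappa$ tends rapidly to $x-1/2$ at $-\infty$ and to $0$ at
$+\infty$. Within a fixed distance of the bottom side, the last term of $I_1$
is $O(e^{-a(D+|\tilde x|)^2})$: the first factor is small for
$\Re\tilde x\le D/2$, and the second is small otherwise. Within a fixed
distance of the feeder we have $\tilde x-2y-D=|\tilde x|+D+O(1)$, so the last
term equals $\kappa(\tilde x)$ up to the same error. The Newton map thus
lowers $x$ by $1$. It almost preserves $y$ along the bottom side, and
$y-\tilde xS(-\tilde x)$ along the feeder. We choose $D\gg h$ so that, within
distance $2h$ of $\Gamma_1$, these quantities change by less than $1/2$ during
an entire passage.

\step{Piece $\Gamma_2$ (flattening).} This is the part $4L\le x\le10L$ of the
bottom side. Put
\[
k(\xi)=-\frac\ell2+\frac{b+\ell/2}L
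\int_{-\infty}^\xi\bigl(S(v-6L)-S(v-7L)\bigr)dv,
\]
\[
I_2=g_{4L,-1/\gamma}(\xi-5L)\,y+k(\xi),\qquad E_2=\exp(\xi-\ell/2-I_2).
\]
The Newton map has the form \eqref{EqSkew}. The function $k$ passes from
$-\ell/2$ to $b$, and $k'$ is bounded on strips uniformly in $L$.

\step{Piece $\Gamma_3$ (cutting).} This is the part $10L\le x\le14L$ of the
bottom side. With $\eta=g_{2L,1}(\zeta+L)\,y$, put
\[
I_3=b-\eta/\gamma,\qquad
E_3=-\frac\zeta{2L}\exp\bigl(\zeta+12L+(1-i)\eta-\ell/2-I_3\bigr).
\]
Let $m$ be the function of Lemma~\ref{LemExpand}, evaluated at $\zeta+L$.
Equations \eqref{EqEI} become
\begin{equation}\label{EqCut}
(1+1/\zeta)\Delta\zeta=-1,\qquad \Delta y+(m-1)y\,\Delta\zeta=0,
\end{equation}
so the Newton map is
\begin{equation}\label{EqCutMap}
\zeta'=\frac{\zeta^2}{1+\zeta}=\zeta-1+\frac1{1+\zeta},\qquad
y'=\Bigl(m-\frac{m-1}{1+\zeta}\Bigr)y .
\end{equation}

\step{Piece $\Gamma_4$ (overlaying).} This piece runs from $(14L,0)$ around
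the corner to $(\ell,L)$. Put
\[
I_4=b-\bigl(g_*(\xi-\ell)y+k_*(\xi-\ell)\bigr)/\gamma,\qquad
E_4=-\exp(\xi-\ell/2-I_4).
\]
The Newton map lowers $\xi$ by $1$ and multiplies $y-Y(\xi-\ell)$ by
$m_*(\xi-\ell)$.

\step{The other sides.} Let $\varrho(x,y)=(\ell-y,x)$ be the rotation of the
square. For $j=1,2,3$ and $i=1,\dots,4$ we use the pieces
$\varrho^j(\Gamma_i)$ with the models $(-1)^j(E_i,I_i)\circ\varrho^{-j}$,
except that we omit the feeder and the last term of $I_1$. Whatever we say
about the bottom side applies to the other sides in the rotated coordinates.

\smallskip
Adjacent models agree near their common endpoint. Their common values are as
follows.
\[
\begin{array}{l|l|l}
\text{pieces}&E&I\\\hline
\Gamma_0,\ \Gamma_1&e^x&\tilde y+c_0\\
\Gamma_1,\ \Gamma_2&e^x&y-\ell/2\\
\Gamma_2,\ \Gamma_3&\exp(\xi-\ell/2-I)&b-y/\gamma\\
\Gamma_3,\ \Gamma_4&-\exp(\xi-\ell/2-I)&b-y/\gamma\\
\Gamma_4,\ \varrho(\Gamma_1)&-e^y&x-\ell/2
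\end{array}
\]
More precisely, at points within $H+1$ of the track and at distance $d\le L/3$
from the endpoint, the difference of the two functions $I$ and the relative
difference of the two functions $E$ are $O((1+d)/L)$. The only error which is
not exponentially small comes from the factor $\zeta/2L$ in $E_3$.

Let $Z$ be the set of points of $\C^2$ at distance at most $H$ from $\Gamma$,
with the following open sets removed:
\begin{enumerate}
\item[(i)] the points with $|z-(3L,0)|<L/2$ and $\dist(z,\Gamma)>2h$;
\item[(ii)] for each side, the points with $|\zeta|<1/4$;
\item[(iii)] for each side, the points with $|z-(9L,0)|<L/2$ and
$|\Im\xi|>h$.
\end{enumerate}
A point of $Z$ is \emph{near} a piece if its distance from that piece is at
most $H$. From now on, implied constants may depend on $h$, $D$ and $H$, but
not on $L$; when we write $C(\cdot)$, the constant depends only on the
arguments shown.

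\subsection{Patching the Models}

We need all models to be $O(\exp(C(L+|z|)^{3/2}))$ on every tube
$|\Im z|\le\mathrm{const}$. This is clear except for $(E_3,I_3)$, because
$\Im\zeta$ is unbounded on such a tube. That model involves $\eta$ only through
the functions $\eta$ and $\exp((1-i+1/\gamma)\eta)$. These are bounded
uniformly in $L$ if $\Im x$ is bounded and $|y|\le8H$. For the purpose of
patching, we replace them by their Taylor polynomials of degree $L$ in $y$,
with $x$ fixed. These polynomials are $O((1+|y|)^L)$ on tubes, and the error
is $O(2^{-L})$ for $|y|\le4H$.

Partition $\R^2$ into cells $U_i$ by assigning each point to a nearest piece;
here $i$ runs through all $17$ pieces. The entire functions
\[
\chi_i(x,y)=\frac1\pi\int_{U_i}e^{-(x-v_1)^2-(y-v_2)^2}\,dv_1\,dv_2
\]
have sum $1$ and satisfy
$|\chi_i(z)|\le2\exp(|\Im z|^2-\frac12\dist(\Re z,U_i)^2)$. Define
\[
E=\sum\chi_iE_i,\qquad I=\sum\chi_iI_i .
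\]

Let $z$ be within $1/10$ of a point of $Z$ near $\Gamma_i$, and let $z^*$ be a
closest point of $\Gamma_i$. For another piece $\Gamma_j$ put
$d_j=\dist(z^*,\Gamma_j)$. Then $\dist(z^*,U_j)\ge d_j/2$, so
$\chi_j(z)=O(e^{-d_j^2/10})$. If $d_j\le L/4$, the two pieces are adjacent and
their models agree up to $O((1+d_j)/L)$. Otherwise $L+|z|=O(d_j)$, and the
decay of $\chi_j$ outweighs both the growth of the models and the bound
$1/E_i=O(e^{C(L+|z|)})$. With $d=\min_jd_j$, we obtain
\begin{equation}\label{EqPatch}
|E/E_i-1|+|I-I_i|=O\bigl(L^{-1}e^{-d^2/20}\bigr),
\end{equation}
with an additional error $O(2^{-L})$ near the cutting pieces. By Cauchy's
estimates, the same bound holds for the first derivatives on $Z$.

In the same way, $E-E_0$ and $I-I_0$ are $O(e^{-a|x|^2})$ as $\Re x\to-\infty$
with $\Im x$ and $\tilde y$ bounded. So (a) and (b) of
Proposition~\ref{PropTrap} hold in the coordinates $(x,\tilde y)$, once $I$ is
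replaced by $(I-c_0)/c_2$. This only multiplies $G$ by a constant invertible
matrix. We keep our present coordinates for the proof of (c); thus $\tilde y$
takes the place of $y$ in the conditions on the last term.

\subsection{Following Orbits around the Track}

We now prove (c). Fix an admissible sequence. We write $o(1)$ for quantities
which tend to $0$ as $L\to\infty$, provided $R$ is large in terms of $L$, and
$\delta$ is small in terms of $L$ and $R$.

Consider the points of $Z$ near a piece, except those with $|\zeta+1|<1/2$ near
a cutting piece. At these points, the linear system \eqref{EqEI} for the model
has bounded coefficients and a bounded inverse (for $\Gamma_0$, divide the
second equation by $g_0$). So the steps of our sequence are bounded there, and
they differ from the steps of the model by the errors in \eqref{EqPatch} and
by an error which tends to $0$ with $\delta$. Outside the zones
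$|\Re\zeta|\le10$ of the cutting pieces, the sequence therefore moves
clockwise, or out along the feeder, at a speed bounded below. \emph{During one
passage through a piece, outside these zones, the errors add up to $o(1)$.}

We will estimate a term by following the sequence forward to a place where
bounds are already known, and then solving the linear recursion for $y$
backward. This uses the following fact: \emph{products of consecutive
reciprocals of the multipliers of $y$ are bounded}, by a constant depending
only on the strip in which the first coordinate ($x$, $\xi$ or $\zeta$) lies.
For $\Gamma_0$ and $\Gamma_2$ this follows from the definition of $m_0$ and
from Lemma~\ref{LemExpand}. For $\Gamma_3$ it holds where $|\Re\zeta|\ge10$;
the multiplier in \eqref{EqCutMap} even has modulus greater than $100$ for
$10\le|\Re\zeta|\le L/2$. For $\Gamma_4$ it holds where $|\Im\xi|\ge1/9$.

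\step{Step 1. Terms near $\Gamma_2\cup\Gamma_3$ with $-4L\le\Re\zeta\le-10$
have $y=o(1)$.}

The sequence goes on to pass through the zone $7.5L\le\Re\xi\le7.9L$. There
$k'/g$ is exponentially small, $|m|>100$ and $|y|\le H$. Solving backward gives
the claim.

\step{Step 2. Terms near $\Gamma_3$ satisfy $|\Im\zeta|\le h+5$ and
$|\zeta|>1/4$. If $\Re\zeta\ge10$, then $|\Im\zeta|\ge1/8$.}

Suppose that a term has $B:=|\Im\zeta|>h+5$. As long as
$B-5\le|\Im\zeta|\le B+1$, each step lowers $\Re\zeta$ by at least $0.98$. By
\eqref{EqCutMap}, it lowers $|\Im\zeta|$ by $|\Im\zeta|/|1+\zeta|^2$, up to the
errors. The total loss is at most
\[
(B+1)\Bigl(\frac\pi{0.98(B-5)}+\frac1{(B-5)^2}\Bigr)+o(1)<4 .
\]
By Step~1, the sequence then continues along $\Gamma_2$ with $|\Im\xi|>h$. So
it enters the set (iii), which is impossible.

If $|\zeta|=1/4$, then $|\zeta'|\le1/12+o(1)$, so the next term lies in the set
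(ii). Finally, suppose that $\Re\zeta\ge10$ and $|\Im\zeta|<1/8$. The map
\eqref{EqCutMap} does not increase $|\Im\zeta|$ in the right half-plane. If
$\Re\zeta>0$, $|\Im\zeta|<1/6$ and $|\zeta|\ge1/4$, then $\Re\zeta>0.18$. The
formula
\[
\Re\frac{\zeta^2}{1+\zeta}=\frac{\Re(\zeta^2)+|\zeta|^2\Re\zeta}{|1+\zeta|^2}
\]
and \eqref{EqCutMap} then give $0<\Re\zeta'<\Re\zeta-0.1$ for the next term.
By induction, $\Re\zeta$ would stay positive while decreasing by at least
$0.1$ in every step, a contradiction.

\step{Step 3. Terms near $\Gamma_3$ satisfy $|y|\le H/10$. If
$\Re\zeta\ge L/2$, then $y=o(1)$.}

Consider a term with $|\Re\zeta|\le10$. The next term $(\zeta',y')$ may be
anywhere in $Z\cup X_R$, but in any case
\begin{equation}\label{EqSlope}
|y'|\le2|\zeta'|+3H .
\end{equation}
On $Z$ this holds because $|y|\le|\zeta|$ on $\R^2$; this is the reason for
using the non-real coordinate $\zeta$. On $X_R$ it holds for large $R$, and for
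all four sides, because there $|x+iy|\ge1.3|x|$ and $|y|\le1.2|x|$. In
particular, $|\Delta|=O(1+|\Delta\zeta|)$.

Equations \eqref{EqCut} hold with $m-1=i\omega$, up to errors
$o(1)(1+|\Delta\zeta|)$. Since $|1+1/\zeta|\le5$, the first gives
$|\Delta\zeta|\ge1/6$. The second says that $y'=(1-i\omega\Delta\zeta)y$ up to
the error. As $|\zeta|\le h+15\le H$, we get
\[
|y|\le\frac{5H+3|\Delta\zeta|}{\omega|\Delta\zeta|-1}\le\frac H{20}.
\]
From a term with $\Re\zeta>10$ the sequence moves into the zone
$|\Re\zeta|\le10$, and solving backward gives the claims. The remaining terms
are covered by Step~1.

\step{Step 4. Terms near $\Gamma_4$ are within $C(h)$ of the track. At the far
end of $\Gamma_4$, they satisfy $|\Im\xi|\le h-3$ and $|y|\le46$ in the
coordinates of the next side.}

The sequence moves to the right end of $\Gamma_3$. By Steps~2 and~3, all terms
on the way satisfy
\[
1/9\le|\Im\xi|\le h+6,\qquad y=Y(\xi-\ell)+o(1).
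\]
In this range, $|Y(\xi)-\max(\Re\xi,0)|\le C(h)$, which is the first claim. The
coordinates $y$ and $\xi$ of the next side are $y^+=\ell-x$ and
$\xi^+=y+\ell-x$. At the far end, Lemma~\ref{LemShift} gives
\[
y^+=15\cot\pi\xi+o(1),\qquad \xi^+=\xi-\ell+30\cot\pi\xi+o(1).
\]
For $\Im\xi\ge1/9$ we have $|\cot\pi\xi|\le\coth(\pi/9)<3$ and
$\Im\cot\pi\xi\le-\tanh(\pi/9)<-1/3$. So
$-90\le\Im(\xi+30\cot\pi\xi)\le h-4$. The lower half-plane is symmetric.
\emph{This is where the tube becomes narrower.}

\step{Step 5. Terms near $\Gamma_0$ are within $C(h_0)$ of the track.}

The sequence leaves along the feeder, and its last term has $\Re x\ge-R-2$. So
the last term satisfies $|\Im x|\le h_0$ and $|\tilde y|\le1$. Solving
backward gives $|\Im x|\le h_0+1$ and $|\tilde y|\le C(h_0)$.

\step{Step 6. Terms near $\Gamma_1$ are at distance less than $2h$ from the
track and satisfy $|\Im\xi|\le h-2$.}

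Because of (i), the sequence follows either the side or the feeder and cannot
switch between them. In the first case it reaches the corner piece of the
previous side. By Step~4 and the choice of $D$, we get $|\Im\xi|\le h-2$ and
$|y|\le47$, so the distance from the track is at most $h+92<2h$. In the second
case the sequence reaches $\Gamma_0$. By Step~5, both the distance and
$|\Im\xi|$ are at most $C(h_0)$, and we choose $h\ge C(h_0)+2$.

\step{Step 7. Terms near $\Gamma_2$ satisfy $|\Im\xi|\le h-1$ and
$|y|\le C(h,D)$.}

The sequence reaches $\Gamma_1$, so the first claim follows from Step~6. On the
strip $|\Im\xi|\le h$ we have $|k'/g|\le C(h)$, and $k'/g$ is exponentially
small outside the zone $5.5L\le\Re\xi\le7.5L$, in which $|m|>100$. Solving
backward gives the second claim.

\smallskip
Choose $H$ large in terms of $h$ and $D$, and then $L$ large. We have shown
that every term in $Z_R$ has distance less than $H$ from the track and avoids
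the closures of the sets (i), (ii) and (iii). So it lies in $\Int Z$. This
proves Proposition~\ref{PropTrap} for $n=2$.

\step{The case $n=3$.} Call the third variable $v$, and replace $Z$ by
$Z\times\{|v|\le H\}$. Give $I$ the additional component $J(x,y)v/c_2$, where
$J=\sum\chi_iJ_i$. We take $J_0=g_0(x)$; for the cutting pieces we take
$g_{2L,1}(\zeta+L)$, truncated as above; and for all other pieces we take
$J_i=1$. Properties (a) and (b) hold as before.

The new equation is $\Delta v+v\,dJ(\Delta)/J=0$. Up to the same errors as
before, $v$ obeys the same recursion as $\tilde y$ near $\Gamma_0$ and as $y$
near the cutting pieces, and it is constant elsewhere. Inequality
\eqref{EqSlope} also holds for $v'$. So Steps~1--7 are unchanged, and the
conclusions of Step~3 hold for $v$ wherever $\Re\zeta\ge-10$. From any other
term, the sequence reaches the right end of a cutting piece or leaves along the
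feeder, and solving backward gives $|v|\le C(h)$. Hence $|v|<H$ for all terms
in $Z_R$. \qed

\section{Immediate Basins Can Be Bounded}

We now put a trap into every funnel.

\begin{Proposition}[A confined root]\label{PropExample}
For $n\in\{2,3\}$, there is a polynomial map of $\C^n$ with a confining set
that contains a simple root.
\end{Proposition}

\begin{proof}
We return to the notation of Section~\ref{SecFunnels}, with $b_1$ and $h_0$ as
in Lemma~\ref{LemFunnel}. Put
\begin{align*}
Q_0&=\{\max|z_k|\le1+\eta\}\cap\bigcap_{p\in\Sigma}
\bigl(C_p(\theta_1,b_1)\cup\{p\}\bigr),\\
\Omega&=\{\max|z_k|<1+2\eta\}\cap\bigcap_{p\in\Sigma}
\{|u_p|+|s_p|<A\Re u_p\}.
\end{align*}
For large $A$, the convex domain $\Omega$ contains $Q_0\sm\Sigma$. For small
$\eta$ we then have $\overline\Omega\sm\Sigma\subset\mathcal B$: near $\Sigma$
because cones lie in the ball, and elsewhere by compactness. Choose $r$ so
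small that Lemma~\ref{LemFunnel} applies, that the funnels lie in $Q_0$ and are
well separated, and that Lemma~\ref{LemN1} holds on $\Omega\cap\{|u_p|<2r\}$.

\step{The choice of $\eps$.} By Lemma~\ref{LemCones}, $K$ has an open
neighborhood $\mathcal O$ such that every point of $\mathcal O\cap Q_0$ with
all $|u_p|\ge r$ lies in $\Int Q_0$ and in all cones $C_p(\theta_0,b_0)$. There
are a compact set $Q'\subset Q_0\sm\Sigma$ and a $\delta_1>0$ with the
following property:
\begin{itemize}
\item[$(*)$] if an infinite sequence $(z_j)$ in $Q_0$ satisfies
$|z_{j+1}-N_0(z_j)|\le\delta_1$ whenever $z_j\in Q'$, then it lies in
$\mathcal O$.
\end{itemize}
Otherwise, let $Q'$ exhaust $Q_0\sm\Sigma$ and let $\delta_1\to0$. A diagonal
argument gives a sequence in $Q_0$ which starts outside $\mathcal O$ and
follows $N_0$ forever or until it hits a fixed point in $\Sigma$. In both cases
it starts in $K$, a contradiction.

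Fix $\eps\le r$ so small that $F_1$ is holomorphic on $\Omega$, that $0$ is a
simple root of $F_1$, and that on $Q'$ the derivative $DF_1$ is invertible and
$|N_1-N_0|<\delta_1/2$. By Lemma~\ref{LemN1}, in the coordinates $(\tau,y)$ the
map $V_1=\id-N_1$ and its derivative are bounded on a uniform neighborhood of
each funnel, and
\begin{equation}\label{EqV1}
V_1(\tau,y)\to(1,3y)\qquad\text{as }\tau\to\infty .
\end{equation}
The limit is $\id-N_{G_0}$.

\step{Inserting the traps.} Take $E$, $I$ and $Z$ from
Proposition~\ref{PropTrap}, and denote their variables by $(x,\hat y)$. Put
\[
\hat E=Ee^{-x},\qquad \Psi(x,\hat y)=(x,Ie^{3x}),\qquad\text{so that }
G=\hat E\cdot G_0\circ\Psi .
\]
By (a) and (b), there is a $\lambda>0$ such that $|\hat y|$ and $|Ie^{3x}|$ are
less than $\lambda b_0$ on $Z$. We will choose $R$ large, and then $T$ much
larger. At $p\in\Sigma$ we use the coordinates
\[
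x=\tau_p-T,\qquad \hat y=\lambda y_p .
\]
They turn $\hat E$ and $\Psi$ into maps $\hat E_p$ and $\Psi_p$ of the variable
$z$, holomorphic where $u_p\ne0$. They turn $Z_R$ into a compact subset
$Z_{R,p}$ of $\Int W_p$.

Let $Q$ be the set of $z\in Q_0\sm\Sigma$ such that, for every $p$,
\[
\text{either}\quad \Re x\le-R\ \text{ and }\ |\Im x|\le h_0+1,
\qquad\text{or}\quad z\in Z_{R,p}.
\]
This is a compact subset of $\Omega$. Outside $W_p$ we have $|\tau_p|\le1$, so
the first alternative holds with strict inequalities. Define
\[
\Psi_*(z)=z+\sum_p\bigl(\Psi_p(z)-z\bigr),\qquad
F_2=\Bigl(\prod_p\hat E_p\Bigr)\cdot F_1\circ\Psi_* .
\]

By (a), the maps $\hat E_p-1$ and $\Psi_p-\id$ and their derivatives are
$O(e^{-\nu T})$ on $Q\sm W_p$, for every $\nu$. The coordinates at another
point of $\Sigma$ distort these errors on $Q$ by at most a power of $T$. By (a)
and the choice of $\lambda$, it follows that $\Psi_*(Q)\subset\Omega$, so $F_2$
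is holomorphic near $Q$. Moreover, on $Q\cap W_p$ we have
$F_2^\sharp=\tilde E\cdot F_1^\sharp\circ\tilde\Psi$, where $\tilde E$ and
$\tilde\Psi$ differ from $\hat E$ and $\Psi$ by $O(e^{-T})$, together with
their derivatives. By Lemma~\ref{LemRules}, a Newton step of $F_2$ from
$z\in Q\cap W_p$ to any point of $Q$ satisfies
\begin{equation}\label{EqF2}
\bigl(\tilde E+d\tilde E(\Delta)\bigr)V_1(\tilde\Psi(z))
+\tilde E\,D\tilde\Psi\,\Delta=0
\end{equation}
in the coordinates $(x,\hat y)$.

\step{The set $Q$ is confining for $F_2$.} Consider a Newton orbit in $Q$. For
large $T$ it satisfies the hypothesis of $(*)$. So all its terms outside the
funnels lie in $\Int Q$ and in the cones $C_p(\theta_0,b_0)$.

Next, consider a term in $W_p$ with $\Re x\le-R$. By (a) and \eqref{EqF2}, the
following term differs from its $N_1$-image by $O(e^{\Re x})$, with a constant
independent of $R$ and $T$. By \eqref{EqV1}, $\Re\tau$ decreases by at least
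$1/2$ in each step while $|\tau|$ is large. Afterwards, by \eqref{EqDecrease},
the orbit leaves $W_p$ in a number of steps which is bounded independently of
$R$ and $T$. So it stays in $\{\Re x\le-R\}$ until then, and the errors add up
to $O(e^{-R})\le\delta_0$. By Lemma~\ref{LemFunnel}, our term lies in
$\Int Q_0$ and has $|\Im x|\le h_0$. If it has $\Re x\ge-R-2$, then $M(\tau)$
is close to $-2$ during the next $T/2$ steps, so
\[
|\hat y|\le\lambda b_1(2/3)^{T/2}+O(e^{-R})\le1 .
\]
Hence the term lies in $\Int Q$; if $\Re x=-R$, we use (b) for this.

Finally, consider a term in $Z_{R,p}$ with $\Re x>-R$. Follow the orbit up to
its first term outside $Z_{R,p}$, if there is one. Such a term has
$\Re x\le-R$, $|\Im x|\le h_0+1$ and $|\hat y|\le\lambda b_1$, so it lies in
$X_R$. By the previous paragraph, it satisfies the condition on the last term
of an admissible sequence. As $T\to\infty$, the coefficients of \eqref{EqF2}
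converge uniformly on $Z_R$, by \eqref{EqV1}. After multiplication by
$DG_0(\Psi(z))$, the limiting equation is $G(z)+DG(z)\Delta=0$. So for large
$T$ our sequence is admissible, and by (c) its first term lies in $\Int Z$,
hence in $\Int Q$.

\step{Approximation.} As $T\to\infty$, we have $F_2\to F_1$ on a fixed
neighborhood of $0$ contained in $Q$. So $F_2$ has a simple root in $Q$. Since
$\Omega$ is convex, holomorphic maps on $\Omega$ are locally uniform limits of
polynomials. In the formula for $F_2$, replace $F_1$ by a polynomial map which
is close to it near $\Psi_*(Q)$. The result is holomorphic on $\Omega$, and we
approximate it near $Q$ by a polynomial map. Lemma~\ref{LemConfine} completes
the proof.
\end{proof}

We have now collected everything needed for the main result.

\begin{Theorem}[Bounded immediate basins]\label{ThmMain}
For every $n\ge2$ there are $d_n$ and $c_n>0$ with the following property. For
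every $d\ge d_n$, there is a nonempty open set of polynomial maps
$\C^n\to\C^n$ of degree $d$ which have exactly $d^n$ roots, all of them simple,
such that at least $c_nd^n$ of the roots have bounded immediate basins.
\end{Theorem}

\begin{proof}
A product of confining sets is confining for the product map, and every
$n\ge2$ is a sum of twos and threes. So Proposition~\ref{PropExample} gives a
polynomial map $F$ of $\C^n$, of some degree $d_n$, with a confining set $Q$
that contains a simple root.

Let $m=\lfloor d/d_n\rfloor$ and $\Pi(z)=(z_1^m-1,\dots,z_n^m-1)$. The map
$F_\Lambda(z)=F(\Lambda\Pi(z))$ has degree at most $d$. For each of the $m^n$
roots $w$ of $\Pi$,
\[
F_\Lambda\bigl(w+\Lambda^{-1}D\Pi(w)^{-1}z\bigr)\to F(z)
\qquad\text{as }\Lambda\to\infty,
\]
locally uniformly. By Lemma~\ref{LemConfine}, for large $\Lambda$ the map
$F_\Lambda$ has $m^n$ disjoint confining sets, each containing a simple root
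together with its immediate basin. The same holds for all nearby maps of degree
at most $d$. Among these, an open dense subset has degree $d$ and exactly $d^n$
roots, all simple. The claim follows with $c_n=(2d_n)^{-n}$.
\end{proof}

\remark For these maps, every finite fixed point of the Newton map is a simple
root and thus attracting. So the bounded basins in Theorem~\ref{ThmMain} have
no fixed point on their boundary. This is impossible in dimension one, and that
impossibility is what the proof in~\cite{MS} rests on.

\begin{Theorem}[Generic entire maps]\label{ThmGeneric}
Let $n\ge2$. In the space of entire maps $\C^n\to\C^n$ with the topology of
locally uniform convergence, there is a dense $G_\delta$ set of maps which have
infinitely many simple roots with bounded immediate basins.
\end{Theorem}

\begin{proof}
Let $\mathcal G_k$ be the set of entire maps with a confining set in
$\{|z|>k\}$ that contains a simple root. It is open by Lemma~\ref{LemConfine}.
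To see that it is dense, let an entire map and a closed ball be given.
Translate the pair $(F,Q)$ of the previous proof so that $Q$ lies in the
interior of a second closed ball, disjoint from the first and from
$\{|z|\le k\}$. The union of two disjoint closed balls is polynomially convex,
so by the Oka--Weil theorem every map holomorphic near it is a uniform limit of
polynomial maps on it (see~\cite{St}). Approximate the given map on the first
ball and $F$ on the second. A good approximation belongs to $\mathcal G_k$. By
Baire's theorem, $\bigcap_k\mathcal G_k$ is a dense $G_\delta$ set.
\end{proof}

\end{document}
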